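\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\vol}{vol}

\title{Braess's Paradox in Continuous Credit Networks:\\ Counterexamples and Planar Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The liquidity of a payment channel network is the probability that it can route a given transaction from a random state. Goel and Ramseyer conjectured that in the continuous credit network model, adding capacity never lowers liquidity.

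We disprove this conjecture. There are networks in which liquidity is a strictly decreasing function of the capacity of one channel, and the factor lost can be arbitrarily large. There is also a network on six agents in which every sufficiently small transaction between two of them is harmed by a new channel.

We then show how much monotonicity remains. Added capacity never multiplies the probability of \emph{failure} by more than $\ee/(\ee-1)$. Small transactions are never harmed by a channel of the sender or the receiver. And monotonicity holds at every transaction size if the transaction and the channel can be drawn on a common face of a plane graph, which covers all two-terminal series-parallel networks.

Our results come from slicing the zonotope of network states in the direction of the channel, and comparing the mean length of a slice with an effective conductance.
\end{abstract}

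\section{Introduction}

\subsection{Problem Motivation}

In a payment channel network such as Lightning \cite{PD}, two agents lock funds in a channel and pay each other by changing how those funds are divided. Other agents can route payments through the channel, as long as its current balance allows. A payment that cannot be routed has to be settled on the blockchain. The value of the network therefore depends on how often routing succeeds.

Credit networks \cite{DGGP} are a standard model for this question. Goel and Ramseyer \cite{GR} developed the version with real-valued balances and transaction sizes. They showed that the states of a network form a zonotope, and that symmetric transaction activity makes the uniform measure on it stationary. The success probability of a transaction, its \emph{liquidity}, is then a ratio of two volumes.

\subsection{Monotonicity}

Any two agents can open a channel without asking anyone else, so it matters whether doing so can hurt other users. In road networks a new link can do harm \cite{Braess}. In a credit network, new capacity preserves every existing route, but it also changes the distribution of states. The Monotonicity Conjecture of \cite{GR} asserts that the net effect is never negative.

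Goel and Ramseyer proved this when the sender and the receiver share a channel at least as large as the transaction. They also state it for all transactions below a threshold that depends on the network. We know of no later progress on the conjecture.

\subsection{Our Results}

Throughout, $x$ pays $y$ an amount $k$, and capacity $h$ is added between agents $a$ and $b$.

\begin{enumerate}
\item In Section \ref{sec:counter}, we show that the conjecture is false, even up to a constant factor. For every $\delta>0$ there is an instance in which liquidity is strictly decreasing in $h$ on all of $[0,\infty)$, and falls below $\delta$ times its initial value (Theorem \ref{thm:main}).

\item In Section \ref{sec:small}, we compute the effect of a new channel on a small transaction (Theorem \ref{thm:small}). It is the difference of an electrical term and a count of forests with three components. The second term wins in a network on six agents (Corollary \ref{cor:six}). This contradicts the small-transaction statement of \cite{GR}. We show that the statement is correct when the channel belongs to $x$ or $y$ (Corollary \ref{cor:own}).

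\item In Section \ref{sec:bounds}, we observe that failure probabilities are approximately monotone. If a transaction fails with probability $F$, then after any additions to the network it fails with probability at most $\frac{\ee}{\ee-1}F$, and at most $F+O(F^2)$ as $F\to0$ (Theorem \ref{thm:approx}). The six-agent network shows that the quadratic term is needed.

\item In Section \ref{sec:planar}, we prove the conjecture, for all capacities and all $k$, when the network together with the edges $xy$ and $ab$ has a plane drawing with these two edges on a common face (Theorem \ref{thm:planar}). No direct channel between $x$ and $y$ is required.
\end{enumerate}

\subsection{Related Work}

The discrete model is due to \cite{DGGP,GKRZ}. For transactions of one unit, its monotonicity question is equivalent to the negative correlation conjecture for random forests. Purbhoo \cite{Purbhoo} recently proved that conjecture for adjacent edges. Our examples do not decide the remaining case. Monotonicity was known to fail in a variant of the model with constraints on agents \cite{RGM}. Kotzer and Rottenstreich \cite{KR} found that a new channel can raise routing fees, which is a different quantity from ours. Pickhardt \cite{Pick} studies the same polytope of states and its description by cuts.

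In convex geometry, liquidity is the normalized covariogram of a zonotope. Its monotonicity for infinitesimal translations in \emph{arbitrary} directions is a projection inequality conjectured in \cite{FMMZ}. That inequality was recently refuted by Skorupinski \cite{Sko} and by Fradelizi et al.\ \cite{FHMNWZ}, who also give graphical counterexamples. For the direction of a single payment and the direction of a channel, however, it is Rayleigh's monotonicity law, and it is true. A counterexample to the conjecture of \cite{GR} must therefore use the finite size of the transaction. Section \ref{sec:counter} first works with general directions, as those papers do, and then simulates them by one large payment.

The covariogram bounds in Lemma \ref{lem:bounds} are classical (see \cite{Schm}), and the lower one appears in \cite{GR}. Our planar argument follows the idea of the uppermost path algorithm of Ford and Fulkerson \cite{FF}. Series-parallel networks also exclude Braess's paradox in selfish routing \cite{Milch}.

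\section{The Network Model}

A network $G=(V,E,c)$ is a connected multigraph with positive capacities. For $a,b\in V$, let $u_{ab}=\one_a-\one_b$. A configuration assigns to each edge $e=ab$ an imbalance $\omega_e\in[-c_e/2,c_e/2]$, which is the share of $a$ minus half the capacity. Configurations that differ by payments around cycles have the same \emph{state} $\sum_e\omega_eu_e$. The states form the zonotope
\[
Z(G)=\sum_{e\in E}[-c_e/2,c_e/2]\,u_e ,
\]
which lies in the hyperplane of $\R^V$ where the coordinates sum to zero. We measure volume there by deleting any one coordinate. Up to a linear map and a translation, this is the representation of \cite{GR}. A transaction of size $k$ between $x$ and $y$ translates the state by $\pm ku_{xy}$, and it succeeds exactly when the result lies in $Z(G)$.

\subsection{Definitions and Basic Properties}

It will help to allow translations in every direction.

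\begin{definition}[Liquidity]
A \emph{demand} is a vector $v\in\R^V$ whose coordinates sum to zero. Let
\[
K(G,v)=\{z: z\pm v/2\in Z(G)\},\qquad N(G,v)=\vol K(G,v).
\]
The \emph{liquidity} of $v$ is $L(G,v)=N(G,v)/\vol Z(G)$.
\end{definition}

The set $K(G,v)$ is a translate of the set of states from which $v$ succeeds. Let $G_h$ be $G$ with capacity $h$ added between two distinct vertices $a$ and $b$, which need not be adjacent. Let $G/ab$ be $G$ with $a$ and $b$ identified. A demand on $G$ induces one on $G/ab$ by adding the two coordinates.

\begin{conjecture}[Monotonicity \cite{GR}]\label{conj}
For all $G,x,y,a,b$ and $k>0$, the liquidity $L(G_h,ku_{xy})$ is nondecreasing in $h\ge0$.
\end{conjecture}

Let $\Gamma(G)$ be the sum, over spanning trees, of the product of the capacities. For $S\subseteq V$, write $\Gamma(S)=\Gamma(G[S])$ and $z(S)=\sum_{i\in S}z_i$, and let $\partial S$ be the set of edges leaving $S$. Call $S$ a \emph{bond} if $G[S]$ and $G-S$ are both nonempty and connected. We use the following standard facts.

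\begin{enumerate}
\item[(F1)] $Z(G)$ is defined by the inequalities $2|z(S)|\le c(\partial S)$, and those for bonds suffice \cite{Schr}. Hence $K(G,v)$ is defined by
\begin{equation}\label{eq:cuts}
2|z(S)|\le c(\partial S)-|v(S)|,
\end{equation}
and again bonds suffice. The facets of $Z(G)$ correspond to the bonds. The facet $2z(S)=c(\partial S)$ is a translate of $Z(G[S])\times Z(G-S)$.

\item[(F2)] $\vol Z(G)=\Gamma(G)$ \cite{GR}. With capacities as conductances, the effective resistance is $R_{ab}(G)=\Gamma(G/ab)/\Gamma(G)$, and $\Gamma(G_h)=\Gamma(G)+h\Gamma(G/ab)$. Adding capacity or vertices never increases an effective resistance (Rayleigh's law). Let $Y$ be the voltage between $a$ and $b$ when a unit current flows from $x$ to $y$. Then $R_{xy}(G)-R_{xy}(G/ab)=Y^2/R_{ab}(G)$. If $a=x$, then
\[
Y=\sum_S \frac{\Gamma(S)\Gamma(V\setminus S)}{\Gamma(G)},
\]
summed over the bonds that contain $y$ and $b$ but not $x$. See \cite{LP} for background.

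\item[(F3)] Take a polytope with nonempty interior, and move finitely many defining inequalities at constant speeds. The right derivative of its volume is minus the sum, over facets, of the area of the facet times the largest inward speed of an inequality supporting it \cite[Section 7.5]{Schn}. In our normalization, lowering the bound on $z(S)$ at unit speed removes volume from $Z(G)$ at rate $\Gamma(S)\Gamma(V\setminus S)$.

\item[(F4)] If $G$ consists of two networks glued at one vertex, then $Z(G)$ is the product of their zonotopes. A demand supported on one of them has the same liquidity there as in $G$.
\end{enumerate}

\section{From New Channels to Random Intervals}

Fix $a$ and $b$, and let $U=V\setminus\{a,b\}$. For $\zeta\in\R^U$, let $J(\zeta)$ be the set of values of $z_a$ among the states $z\in Z(G)$ that agree with $\zeta$ on $U$. This is an interval, and it is nonempty exactly when $\zeta\in Z(G/ab)$, written in the coordinates $U$. Given a demand $v$, put
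\[
I_\pm(\zeta)=J(\zeta\pm v|_U/2)\mp v_a/2 .
\]
Both intervals are nonempty exactly when $\zeta\in K(G/ab,v)$, and the slice of $K(G,v)$ above $\zeta$ is $I_+\cap I_-$.

\begin{definition}[Overlap]
The \emph{overlap} $\lambda(\zeta)$ is the smaller of the right endpoints of $I_+$ and $I_-$, minus the larger of their left endpoints. It is negative when the intervals are disjoint. Expectations below are over uniform $\zeta\in K(G/ab,v)$.
\end{definition}

The next lemma compares the overlap with the effective conductance $C(G)=1/R_{ab}(G)$.

\begin{lemma}\label{lem:overlap}
Suppose that $N(G/ab,v)>0$, and let $C=C(G)$. Then for $h\ge0$,
\[
N(G_h,v)=N(G/ab,v)\,\E(\lambda+h)_+,\qquad
L(G_h,v)=L(G/ab,v)\,\frac{\E(\lambda+h)_+}{C+h}.
\]
Moreover:
\begin{enumerate}
\item If $\E\lambda>C$, then $L(G_h,v)$ is strictly decreasing on $[0,\infty)$, with limit at most $(C/\E\lambda)\,L(G,v)$.
\item If the right derivative of $L(G_h,v)$ at $h=0$ is nonnegative, then $L(G_h,v)$ is nondecreasing on $[0,\infty)$.
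\end{enumerate}
\end{lemma}

\begin{proof}
The added capacity extends both intervals by $h/2$ at each end, so their intersection has length $(\lambda+h)_+$. Integrating gives the first formula. The second follows because $\Gamma(G_h)=\Gamma(G/ab)(C+h)$.

The right derivative of $\E(\lambda+h)_+/(C+h)$ has the sign of
\[
\sigma(h)=\E\big[(C-\lambda)\,\one\{\lambda\ge-h\}\big].
\]
Since $C-\lambda>0$ whenever $\lambda<0$, the function $\sigma$ is nondecreasing on $[0,\infty)$, and its limit is $C-\E\lambda$. This gives both monotonicity claims. Finally, $L(G_h,v)$ tends to $L(G/ab,v)$, and $L(G,v)\ge L(G/ab,v)\,\E\lambda/C$.
\end{proof}

\section{A Counterexample with Unbounded Loss}\label{sec:counter}

\begin{theorem}\label{thm:main}
For every $\delta>0$ there are a network $G$, distinct vertices $x,y,a,b$, and a size $k$ such that $L(G_h,ku_{xy})$ is strictly decreasing in $h\in[0,\infty)$ and
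\[
\lim_{h\to\infty}L(G_h,ku_{xy})<\delta\, L(G,ku_{xy}).
\]
In particular, Conjecture \ref{conj} is false.
\end{theorem}

By Lemma \ref{lem:overlap}, we need a mean overlap far above the conductance. The source of the gap is easy to describe. An agent on a path from $a$ to $b$ can relay the most money when its wealth is near the middle of its range. Conditioning on the success of a payment by this agent favors such states. The payment also uses some of the capacity between $a$ and $b$, but this cost cancels if there are many paths, half with paying agents and half with receiving agents. What remains is a constant factor gain, which we compound by recursion.

\subsection{Amplification}

\begin{definition}[Gadget]
A \emph{gadget} $H$ is a network with terminals $a,b$ and a demand $v$, such that $v_a=0$ and $N(H/ab,v)>0$. We specify $v$ on $U$, which determines $v_b$. The \emph{apparent capacity} of $H$ is the mean length $\mu(H)=\E|I_+|$.
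\end{definition}

A single edge with no demand has $\mu=C$. Multiplying all capacities and demands by a constant multiplies $\mu$ and $C$ by that constant.

Given a gadget $H$, let $H^{(n)}$ be the following gadget. Take $n$ copies of $H$ with demand $v$ and $n$ copies with demand $-v$, join them in parallel at the terminals, and divide all capacities and demands by $2n$.

\begin{lemma}\label{lem:parallel}
We have $C(H^{(n)})=C(H)$. The intervals $I_\pm$ of $H^{(n)}$ are bounded uniformly in $n$, and both converge in probability to $[-\mu(H)/2,\mu(H)/2]$. In particular, the mean overlap of $H^{(n)}$ tends to $\mu(H)$.
\end{lemma}

\begin{proof}
Conductances add in parallel. The set $K(H^{(n)}/ab,\cdot)$ is the product of the corresponding sets for the copies, so the copies are independent. Each interval $I_\pm$ is the Minkowski sum of the intervals of the copies.

In $H$ we have $J(-\zeta)=-J(\zeta)$, and $K(H/ab,v)$ is symmetric about the origin. So $I_-$ has the same law as $-I_+$. The two intervals thus have the same mean length $\mu(H)$ and opposite mean midpoints. Negating the demand exchanges them. Apply the law of large numbers to the endpoints, which are bounded.
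\end{proof}

So $H^{(n)}$ acts like an edge of capacity $\mu(H)$ on the states where the demand succeeds, although its conductance is $C(H)$.

\begin{lemma}\label{lem:series}
For every $\rho$ there is a gadget with $\mu(H)>\rho\, C(H)$.
\end{lemma}

\begin{proof}
Starting from a single edge, it suffices to increase the ratio $\mu/C$ by a factor of $8/7$. Scale $H$ so that $\mu(H)=1$. Take two copies of $H^{(n)}$ and identify their $a$-terminals to form an internal vertex $m$, with demand $1/2$. The two other terminals are the terminals of a new gadget $H'$, and $C(H')=C(H)/2$.

Let $I^1_\pm$ and $I^2_\pm$ be the intervals of the two copies, and let $s$ be the coordinate at $m$. Given the internal coordinates of the copies, both intervals of $H'$ are nonempty exactly when $s$ lies in
\[
A=\{s:\ s+\tfrac14\in I^1_++I^2_+,\ \ s-\tfrac14\in I^1_-+I^2_-\}.
\]
The interval $I_+$ of $H'$ then has length $|I^1_+\cap(s+\frac14-I^2_+)|$. Hence
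\[
\mu(H')=\frac{\E\int_A|I^1_+\cap(s+\frac14-I^2_+)|\,ds}{\E|A|},
\]
where the expectations are over two independent copies of $H^{(n)}$. The quantities inside both expectations are bounded continuous functions of the endpoints. By Lemma \ref{lem:parallel}, $\E|A|\to3/2$, so $H'$ is a gadget for large $n$, and
\[
\mu(H')\longrightarrow\frac23\int_{-3/4}^{3/4}\big(1-|s+\tfrac14|\big)\,ds=\frac7{12}.
\]
Thus $\mu(H')/C(H')$ tends to $\frac76\,\mu(H)/C(H)$, and $7/6>8/7$.
\end{proof}

\subsection{From Demands to a Single Transaction}

The demand in a gadget involves many agents. One payment can simulate it.

\begin{lemma}\label{lem:single}
Let $H$ be a gadget with nonzero demand and overlap $\lambda$, and let $\eta>0$. There are a network $G\supseteq H$, vertices $x,y$ outside $H$, and a size $k$ such that $N(G/ab,ku_{xy})>0$,
\[
C(G)\le C(H)+\eta,\qquad\text{and}\qquad \E\hat\lambda\ge\E\lambda-\eta ,
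\]
where $\hat\lambda$ is the overlap of $ku_{xy}$ in $G$.
\end{lemma}

Appendix \ref{app:counter} gives the proof. We join $x$ to the vertices of positive demand, and $y$ to those of negative demand, by long paths. A payment that nearly saturates these paths reproduces the demand, while their length makes their conductance negligible.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\delta<1$. Lemmas \ref{lem:series} and \ref{lem:parallel} give a gadget with $\E\lambda>C/\delta$. Its demand is nonzero, since otherwise $\E\lambda=C$ by Lemma \ref{lem:overlap}. With $\eta$ small, Lemma \ref{lem:single} gives a single transaction with $\E\hat\lambda>C(G)/\delta$. Part 1 of Lemma \ref{lem:overlap} completes the proof.
\end{proof}

\section{Liquidity Analysis and Monotonicity}\label{sec:mono}

In this section $v=ku_{xy}$, and we write $N(G,k)$ and $L(G,k)$.

\subsection{Liquidity Analysis}\label{sec:bounds}

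Liquidity is controlled from both sides by one effective resistance.

\begin{lemma}\label{lem:bounds}
With $R=R_{xy}(G)$, we have $1-kR\le L(G,k)\le \ee^{-kR}$.
\end{lemma}

\begin{proof}
Let $\ell$ be the length of the chord of $Z(G)$ in direction $u_{xy}$ above a point of $Z(G/xy)$. Then $N(G,k)=\int(\ell-k)_+$. The domain of integration has volume $R\,\Gamma(G)$, and $\ell>0$ almost everywhere on it. This gives the lower bound, and shows that $L(G,k)$ has slope $-R$ at $k=0$. The set of pairs $(z,k)$ with $z\in K(G,ku_{xy})$ is convex, so $L(G,k)$ is log-concave in $k$ by the Brunn--Minkowski inequality. The upper bound follows.
\end{proof}

\begin{theorem}\label{thm:approx}
Let $G'$ be obtained from $G$ by adding any vertices, edges and capacity. Let $F=1-L(G,k)$ and $F'=1-L(G',k)$. Then
\[
F'\le\frac{\ee}{\ee-1}\,F\qquad\text{and}\qquad F'\le-\ln(1-F).
\]
\end{theorem}

\begin{proof}
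Put $r=kR_{xy}(G)$. Lemma \ref{lem:bounds} and Rayleigh's law give $F'\le\min(1,r)$ and $F\ge1-\ee^{-r}$. Concavity gives $1-\ee^{-r}\ge(1-\ee^{-1})\min(1,r)$.
\end{proof}

The large losses in Theorem \ref{thm:main} are therefore confined to transactions that already fail more often than not.

\subsection{Small Transactions}\label{sec:small}

Let $Y$ be the voltage in (F2), and define
\[
B=\sum\Gamma(A)\Gamma(M)\Gamma(A').
\]
The sum is over the partitions of $V$ into nonempty connected sets $A\ni a$, $M$ and $A'\ni b$ such that no edge joins $A$ to $A'$, and each of $A$ and $A'$ contains one of $x,y$. In such a partition, both the transaction and a payment from $a$ to $b$ must pass through $M$. Conditioning on the success of the transaction therefore removes states in which $a$ can pay $b$ very little.

\begin{theorem}\label{thm:small}
Fix $G,x,y,a,b$ and $\theta\in[0,1]$. As $k\to0$, the right derivative of $L(G_h,k)$ at $h=\theta k$ is
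\[
k\Big(Y^2-\frac{2(1-\theta)B}{\Gamma(G)}\Big)+o(k).
\]
Also, $L(G_k,k)-L(G,k)=k^2\big(Y^2-B/\Gamma(G)\big)+o(k^2)$.
\end{theorem}

Appendix \ref{app:mono} gives the proof, which lists the facets of a projection of $K(G_h,v)$. Take $\theta=0$. If $Y^2>2B/\Gamma(G)$, then Lemma \ref{lem:overlap} gives monotonicity on all of $[0,\infty)$ for small $k$. If $Y^2<2B/\Gamma(G)$, then monotonicity fails for all small $k$. Both cases occur.

\begin{corollary}\label{cor:six}
Let $G$ be the cycle $x,p,b,y,q,a$ with the chord $pq$, and capacities
\[
c_{xp}=c_{yq}=4,\qquad c_{pb}=c_{qa}=2,\qquad c_{by}=c_{ax}=c_{pq}=1 .
\]
A new channel of capacity $k$ between $a$ and $b$ lowers the liquidity of a transaction of size $k$ from $x$ to $y$ by $k^2/420+o(k^2)$.
\end{corollary}

\begin{proof}
Give $x,p,a,b,q,y$ the potentials $2,1,0,0,-1,-2$. These are harmonic at $p,q,a,b$, so $Y=0$. The graph consists of three paths from $p$ to $q$, of resistances $7/4$, $7/4$ and $1$, and the product of all capacities is $64$. So $\Gamma(G)=64\,(49/16+7/4+7/4)=420$.

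In a partition counted by $B$, the set $A$ cannot contain the neighbor $y$ of $b$. So $A\supseteq\{a,x\}$ and $A'\supseteq\{b,y\}$. Each of $p,q$ is adjacent to both sets, so $M=\{p,q\}$ and $B=1$. Apply Theorem \ref{thm:small}.
\end{proof}

The failure probability here is of order $k$, so the second bound of Theorem \ref{thm:approx} cannot be improved to $F+o(F^2)$.

This example contradicts the last theorem of \cite[Section 5.2]{GR}, which asserts monotonicity for all sufficiently small transactions. The argument there assumes that the first-order effect of a channel vanishes only if no cycle contains both $xy$ and $ab$. It also vanishes for a balanced bridge, such as ours. The theorem of \cite{GR} for $c_{xy}\ge k$ is not affected.

\begin{corollary}\label{cor:own}
For every $G$ there is $\hat k>0$ such that $L(G_h,k)$ is nondecreasing in $h\ge0$ whenever $k<\hat k$ and $\{a,b\}$ meets $\{x,y\}$.
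\end{corollary}

\begin{proof}
There are finitely many choices of the four vertices, and by symmetry we may take $a=x$. If $Y=0$, then (F2) shows that $x$ separates $y$ from $b$, and liquidity does not depend on $h$ by (F4). So let $Y>0$. It suffices to show that $2B/\Gamma(G)<Y^2$.

Consider a partition counted by $B$, and ground one vertex of $M$. Let $\Lambda$ be the reduced Laplacian of $G[M]$. Eliminating $A$ and $A'$ by Schur complements gives positive semidefinite matrices $X,X'$ and positive numbers $\alpha,\alpha'$ with
\[
\Gamma(A\cup M)=\alpha\det(\Lambda+X),\quad
\Gamma(A'\cup M)=\alpha'\det(\Lambda+X'),\quad
\Gamma(G)=\alpha\alpha'\det(\Lambda+X+X').
\]
The last identity holds because no edge joins $A$ to $A'$. Since $(\Lambda+X')^{-1}\preceq\Lambda^{-1}$, we have $\det(\Lambda+X+X')\det\Lambda\le\det(\Lambda+X)\det(\Lambda+X')$. That is,
\[
\Gamma(G)\Gamma(M)\le\Gamma(A\cup M)\Gamma(A'\cup M).
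\]
Writing $\nu(S)=\Gamma(S)\Gamma(V\setminus S)/\Gamma(G)$, we get
\[
\Gamma(A)\Gamma(M)\Gamma(A')/\Gamma(G)\le\nu(A')\,\nu(A'\cup M).
\]
The sets $A'$ and $A'\cup M$ are distinct bonds that contain $y$ and $b$ but not $x$, and this pair of bonds determines the partition. Summing over partitions gives $2B/\Gamma(G)\le Y^2-\sum_S\nu(S)^2<Y^2$, where $S$ ranges over all such bonds.
\end{proof}

\subsection{Monotonicity in Planar Networks}\label{sec:planar}

Let $G+xy$ denote $G$ with an extra edge between $x$ and $y$. This edge marks the transaction and has no capacity.

\begin{theorem}\label{thm:planar}
Let $e$ be an edge of $G$. Suppose that $G+xy$ has a plane drawing in which $e$ and $xy$ lie on a common face. Then for every $k$, the liquidity $L(G,k)$ is nondecreasing in $c_e$.
\end{theorem}

By continuity, this includes opening $e$ as a new channel. The idea is to route the payment along the face of $xy$ opposite to $e$. This writes $N(G,k)$ as a positive combination of volumes for smaller networks, all of which still contain $e$.

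\begin{proof}
Let $e=ab$ and $h\ge0$. By (F2), we must show that
\begin{equation}\label{eq:goal}
N(G_h,k)\ge\big(1+hR_{ab}(G)\big)N(G,k).
\end{equation}
We use induction on the number of edges, and may assume that $k>0$ and $N(G,k)>0$. By (F4), only the block of $G+xy$ that contains $xy$ affects liquidity. So we may also assume that $G+xy$ is 2-connected.

The two faces at $xy$ are then bounded by cycles $P+xy$ and $P'+xy$, where $P$ and $P'$ are paths from $x$ to $y$ and $e\in P'$. We need three consequences of planarity.
\begin{enumerate}
\item[(i)] If a bond $S$ of $G$ separates $x$ from $y$, then $|\partial S\cap P|=1$. For any other bond, $|\partial S\cap P|\in\{0,2\}$. This is because the edges leaving $S$ in $G+xy$ form a cycle of the dual, which uses either zero or two edges of each face.
\item[(ii)] Let $\mathcal S$ be the family of bonds $S$ with $x,y\notin S$ and $|\partial S\cap P|=2$. No $S\in\mathcal S$ contains a vertex of $P'$. Otherwise a path in $G[S]$ from $P$ to $P'$ extends, through the two faces, to a closed curve that crosses $xy$ once. This curve separates $x$ from $y$ in the connected graph $G-S$.
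\item[(iii)] If $e\in P$, then $e$ is parallel to $xy$ in the dual, so $e$ alone separates $x$ from $y$ in $G$. In that case $c_e>k$, because $N(G,k)>0$.
\end{enumerate}

Let $\tau$ be the minimum of $k$ and the capacities on $P$. For $t\in[0,\tau]$, let $G^t$ be $G$ with every capacity on $P$ reduced by $t$, and let $K_t=K(G^t,(k-t)u_{xy})$. By (i), the only bond inequalities \eqref{eq:cuts} that depend on $t$ are those of the sets $S\in\mathcal S$ and their complements. For these, the bound on $|z(S)|$ falls at unit speed. For $t<\tau$, all right-hand sides are positive, so $K_t$ has nonempty interior.

For $S\in\mathcal S$, the transaction is supported outside $S$. By (F1), each of the two faces of $K_t$ belonging to $S$ is a translate of $Z(G^t[S])\times K(G^t-S,(k-t)u_{xy})$. The volume of $K_t$ is continuous on $[0,\tau]$, so (F3) gives
\begin{equation}\label{eq:peel}
N(G,k)=N(G^\tau,k-\tau)+2\sum_{S\in\mathcal S}\int_0^\tau\Gamma(G^t[S])\,N(G^t-S,k-t)\,dt .
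\end{equation}
The same identity holds for $G_h$, with the same $\tau$ and $\mathcal S$.

We compare the two identities term by term. By (ii), $e$ is an edge of $G^t-S$, and the factor $\Gamma(G^t[S])$ does not depend on $h$. For $t<\tau$, the network $G^t-S$ has fewer edges than $G$ and inherits the required drawing. By induction, adding $h$ to $c_e$ multiplies $N(G^t-S,k-t)$ by at least $1+hR_{ab}(G^t-S)$. By Rayleigh's law, this is at least $1+hR_{ab}(G)$.

For the first term, delete from $G^\tau$ the edges of capacity zero. By (iii), $e$ is not among them. If the result is disconnected, then the term is zero for $G$ and there is nothing to prove. If it is connected and $\tau=k$, the term is $\Gamma(G^\tau)$, and we use (F2). If it is connected and $\tau<k$, at least one edge was deleted, and we use induction. In both cases the term grows by a factor of at least $1+hR_{ab}(G^\tau)\ge1+hR_{ab}(G)$. Summing proves \eqref{eq:goal}.
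\end{proof}

\begin{corollary}
If $G$ is a two-terminal series-parallel network with terminals $x$ and $y$, then $L(G,k)$ is nondecreasing in every capacity, for every $k$.
\end{corollary}

\begin{proof}
Draw $G$ with $x$ on the left and $y$ on the right. At each parallel composition, put the part containing $e$ on top. Then $e$ lies on the upper boundary, and we can draw $xy$ above it.
\end{proof}

In Corollary \ref{cor:six}, the graphs $G+xy$ and $G+ab$ are both planar, but $G+xy+ab$ is $K_{3,3}$. So it is not enough for the network to be planar before and after the change.

\section{Future Work}

Two restricted forms of the conjecture remain open. The first asks whether a channel of the sender or the receiver is harmless at every transaction size. Corollary \ref{cor:own} proves this only for small sizes. The second asks whether Theorem \ref{thm:planar} holds whenever $G+xy$ is planar, without the common face. Our proof does not extend directly, because a set in $\mathcal S$ may then contain exactly one endpoint of $e$.

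We also do not know the best constant in the first bound of Theorem \ref{thm:approx}. Our examples show that it exceeds $1$.

\section{Conclusion}

Continuous credit networks exhibit Braess's paradox, even with perfect routing and symmetric traffic. A channel between two third parties can reduce the liquidity of a transaction by an arbitrarily large factor, and six agents are enough for a strict loss on small transactions.

The harm is limited in two ways. The probability of failure can grow only by a universal constant factor, and a channel that shares a face with the transaction in a plane drawing does no harm at all.

\appendix

\section{Section \ref{sec:counter} Omitted Proofs}\label{app:counter}

\subsection{Proof of Lemma \ref{lem:single}}

\begin{proof}
Let $V$ and $v$ be the vertex set and the demand of $H$. For each $i$ with $v_i>0$, add a path from $x$ to $i$. For each $i$ with $v_i<0$, add a path from $i$ to $y$. Each path has $m$ edges of capacity $|v_i|$, oriented as described, and its own new internal vertices. Call the result $G$. Let $W$ be the set of new vertices, including $x$ and $y$.

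The conductance $C(H)$ is the least energy of a potential equal to $1$ at $a$ and $0$ at $b$, and the minimizer takes values in $[0,1]$. Extend it by $0$ at $x$ and $y$, and linearly along the paths. This shows that $C(G)\le C(H)+\sum_i|v_i|/m$. Fix $m$ so that the last term is at most $\eta$.

Let $k=\sum_i(v_i)_+-\varepsilon$, with $\varepsilon>0$ small. For $\xi\in\R^W$, consider the imbalances $\omega^\pm$ on the new edges for which $\sum_e\omega^\pm_eu_e$ equals $\xi\pm ku_{xy}/2$ on $W$. Let $A_\pm(\xi)\subset\R^V$ be the set of restrictions of these vectors to $V$. The slice of $K(G_h,ku_{xy})$ above $\xi$ is
\begin{equation}\label{eq:slice}
\big(Z(H_h)+A_+(\xi)\big)\cap\big(Z(H_h)+A_-(\xi)\big).
\end{equation}
Let $Q_\varepsilon$ be the set of $\xi$ for which both sets $A_\pm(\xi)$ are nonempty. This is the set $K$ for the same transaction in the network where all of $V$ is one vertex. There every cut between $x$ and $y$ has capacity at least $k+\varepsilon$, so $\vol Q_\varepsilon>0$ by \eqref{eq:cuts}.

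Take $\xi\in Q_\varepsilon$ and any corresponding $\omega^+$ and $\omega^-$. Their difference $f$ is constant along each path and satisfies $f_e\le c_e$. Its total is $k$ on the paths from $x$, and also $k$ on the paths to $y$. Each of these two families has total capacity $k+\varepsilon$, so $f_e\ge c_e-\varepsilon$ on every new edge. Hence $\omega^\pm_e$ is within $\varepsilon$ of $\pm c_e/2$, and every point of $A_\pm(\xi)$ is within $\varepsilon$ of $\mp v/2$ in each coordinate.

Measure volume by deleting the coordinate $b$. For fixed $h$, the volume of \eqref{eq:slice} then tends to $N(H_h,v)$ as $\varepsilon\to0$, uniformly over $\xi\in Q_\varepsilon$. The same argument applies after identifying $a$ and $b$. Therefore
\begin{align*}
N(G_h,ku_{xy})&=\vol(Q_\varepsilon)\big(N(H_h,v)+o(1)\big),\\
N(G/ab,ku_{xy})&=\vol(Q_\varepsilon)\big(N(H/ab,v)+o(1)\big).
\end{align*}
In particular, the second quantity is positive for small $\varepsilon$.

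Both overlaps are bounded in absolute value by the total capacity at $a$ in $G$. Fix $h$ larger than this bound. By Lemma \ref{lem:overlap},
\[
h+\E\hat\lambda=\frac{N(G_h,ku_{xy})}{N(G/ab,ku_{xy})}\longrightarrow\frac{N(H_h,v)}{N(H/ab,v)}=h+\E\lambda .
\]
So any sufficiently small $\varepsilon$ has the required properties.
\end{proof}

\section{Section \ref{sec:mono} Omitted Proofs}\label{app:mono}

\subsection{Proof of Theorem \ref{thm:small}}

\begin{proof}
Let $v=ku_{xy}$ and $h=\theta k$. By Lemma \ref{lem:overlap}, the right derivative $D_h$ of $N(G_h,k)$ is the volume of $\{\zeta\in K(G/ab,v):\lambda\ge-h\}$. This set is the projection of $K(G_h,v)$ along $u_{ab}$.

Eliminate the direction $u_{ab}$ from the inequalities \eqref{eq:cuts} for all vertex sets. The projection is defined by the inequalities of $K(G/ab,v)$, together with
\begin{equation}\label{eq:pair}
z(S)+z(T)\le\tfrac12\big(c(\partial S)+c(\partial T)-|v(S)|-|v(T)|\big)+h
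\end{equation}
for all pairs with $a\in S\setminus T$ and $b\in T\setminus S$. Here $c$ denotes the capacities of $G$. At $k=0$ the projection is $Z(G/ab)$, and we apply (F3) with $k$ as the parameter. When $T=V\setminus S$, the left side of \eqref{eq:pair} is zero and the inequality holds for small $k$.

The facets of $Z(G/ab)$ are $\pm2z(M)=c(\partial M)$, where $M\subseteq U$ is a bond of $G/ab$. Since $z(V)=0$, the left side of \eqref{eq:pair} equals $z(S\cap T)-z(V\setminus(S\cup T))$. It is a positive multiple of $-z(M)$ only if $S,M,T$ partition $V$. In that case \eqref{eq:pair} supports the facet at $k=0$ exactly when $c(\partial S)+c(\partial T)=c(\partial M)$, that is, when no edge joins $S$ to $T$. Since $(G-M)/ab$ is connected, $S$ and $T$ are then the two components of $G-M$. The facet has volume $\Gamma(S)\Gamma(M)\Gamma(T)$.

In $K(G/ab,v)$ this facet moves inward by $|v(M)|/2$, whereas \eqref{eq:pair} moves it by $(|v(S)|+|v(T)|)/2-h$. If each of $S,T$ contains one of $x,y$, these displacements are $0$ and $(1-\theta)k$. Otherwise $|v(S)|+|v(T)|=|v(M)|$, and \eqref{eq:pair} has no further effect. The opposite facet behaves in the same way by central symmetry. Thus
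\[
D_h=N(G/ab,v)-2(1-\theta)kB+o(k).
\]

Lemma \ref{lem:bounds} gives
\[
L(G/ab,v)=1-kR_{xy}(G/ab)+O(k^2),\qquad L(G_h,k)=1-kR_{xy}(G)+O(k^2),
\]
uniformly for $0\le h\le k$. (If $\{a,b\}=\{x,y\}$, read $R_{xy}(G/ab)=0$.) The right derivative of $L(G_h,k)$ is therefore
\[
\frac{D_h-\Gamma(G/ab)L(G_h,k)}{\Gamma(G_h)}
=kR_{ab}(G)\big(R_{xy}(G)-R_{xy}(G/ab)\big)-\frac{2(1-\theta)kB}{\Gamma(G)}+o(k).
\]
By (F2), the first term on the right is $kY^2$. This proves the first claim.

Finally, $D_0\le D_h\le\Gamma(G/ab)$, so the derivative is $O(k)$ uniformly in $\theta$. Integrating over $\theta\in[0,1]$, with dominated convergence, proves the second claim.
\end{proof}

\end{document}
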